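\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\coll}{\mathbf{Co}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Emb}{Emb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Self-linking on a paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conway polynomial, quadrisecants, calculus of embeddings}

\begin{abstract}
We give a short proof of the theorem of Budney, Conant, Scannell and Sinha
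that the second Conway coefficient of a long knot is both a linking number of
curves of collinear triples and a signed count of alternating quadrisecants.
The two quantities are one intersection number on a four-simplex. We evaluate
it by drawing the knot on a paraboloid, where alternating quadrisecants become
pairs of crossings. We also recover the homotopy types of the first three
mapping space models, and show that the same intersection number classifies
the components of the third.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coefficient $c_2$ of $z^2$ in the Conway polynomial is the first
non-constant knot invariant of finite type, and it has long been compared with
the linking number. Each is given by a configuration space integral
\cite{BT94} and by a count in a diagram \cite{PV01}. Guided by the calculus of
embeddings, Budney, Conant, Scannell and Sinha \cite{BCSS} found that $c_2$ is
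itself a linking number, of two curves in the space of triples on the knot.

Let $f\colon\I\to\I^3$ be a long knot. For parameters $t_1<t_2<\cdots$ write
$x_i=f(t_i)$. For $i=1,3$, the triples for which $x_i$ lies on the segment
joining the other two points generically form a curve $\coll_i$ in the simplex
$\Delta^3$. This curve can be completed along $\partial\Delta^3$ to a closed
curve $\overline{\coll_i}$. An \emph{alternating quadrisecant} is a quadruple
whose points lie on a line in the order $x_3,x_1,x_4,x_2$; its label in
\cite{BCSS} is $(1342)$. Orientations, signs and the transversality
conditions, which are generic, are made precise in Section~\ref{linking}.

\begin{theorem}[\cite{BCSS}]\label{T:main}
If the curves $\coll_1$ and $\coll_3$ of $f$ are cut out transversally, then
$\lk(\overline{\coll_1},\overline{\coll_3})=c_2(f)$. If the alternating
quadrisecants $x$ of $f$ are transverse, with signs $\epsilon_x$, then
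$\sum_x\epsilon_x=c_2(f)$.
\end{theorem}

In Section~\ref{linking} we write both quantities as a single intersection
number, which is defined for every knot and is visibly an isotopy invariant.
In Section~\ref{conway} we draw a diagram of the knot on a paraboloid and
separate the strands slightly. A line meets a paraboloid at most twice, and
this forces an alternating quadrisecant to pass through two crossings. The
pairs of crossings which occur are exactly those counted by the skein relation
for $c_2$. This proves Theorem~\ref{T:main}.

The proof in \cite{BCSS} defines the linking number by transversality on the
strata of a Fulton--MacPherson compactification. It then finds the
collinearities of a particular trefoil, shows that the invariant has type two,
and appeals to the classification of such invariants. None of these four steps
is needed here.

The theorem has a homotopy-theoretic companion, concerning the evaluation maps
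$\ev_n\colon\Emb(\I,\I^3)\to AM_n$ to the mapping space models. Let $F$ be the
homotopy fiber of the inclusion $S^2\vee S^2\to S^2\times S^2$.

\begin{theorem}[\cite{BCSS}]\label{T:models}
We have $AM_1\simeq\Omega S^2$, $AM_2\simeq *$ and $AM_3\simeq\Omega^3F$. The
linking number of collinearity curves defines a bijection
$\mu_2\colon\pi_0(AM_3)\to\Z$, and $\mu_2(\ev_3f)=c_2(f)$ for all $f$.
\end{theorem}

We prove this in Section~\ref{models}. The homotopy types go back to
Goodwillie and Weiss \cite{GW99}, and we keep the strategy of \cite{BCSS},
which is to compare with a contractible space of maps to spheres. The saving
is that our invariant is defined on the space through which the comparison
passes, so bijectivity is read off from a Whitehead product.

Several other ideas come from earlier work. That crossings of $\coll_1$ with
$\coll_3$ are quadrisecants was observed in \cite{BCSS}; we turn this
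observation into the definition. The formula for $c_2$ by pairs of crossings
is due to Polyak and Viro \cite{PV01}, and we include their short proof. The
idea of using parabolas to pass from collinearities to such formulas is, to
the best of our knowledge, Polyak's. We know it from the comparison of
collinear and cohorizontal manifolds by Budney and Gabai \cite{BG23}, which is
the closest antecedent of Section~\ref{conway}. Here it takes the form of a
sign-preserving bijection, from which the theorem itself follows. For related
counts of lines and circles see \cite{Po08,Fl11}. Recently Nikonov \cite{Ni26}
has placed the quadrisecant count in a general theory of secant classes,
referring to \cite{BCSS} for its identification with $c_2$.

\section{Linking of collinearity curves}\label{linking}

Collinearity of three points depends only on the directions between them, so
we record nothing else.

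\subsection{Direction maps}

Let $e=(1,0,0)$, and let $H\subset S^2$ be the open hemisphere centered at
$e$. A \emph{knot} is a smooth embedding $f\colon\I=[0,1]\to\R^3$ whose first
coordinate sends $0$ to $0$, $1$ to $1$ and $(0,1)$ into $(0,1)$, with
positive derivative at both ends. This includes the long knots in a cube of
\cite{BCSS}, but lets the ends move during an isotopy. Joining the ends by a
large unknotted arc gives the closed knot which defines $c_2(f)$.

Let $\Delta^n=\{0=t_0\le t_1\le\dots\le t_n\le t_{n+1}=1\}$, oriented by
$(t_1,\dots,t_n)$, and let $\partial_i$ be its facet $t_i=t_{i+1}$. For $i<j$
let $u_{ij}$ be the unit vector in the direction of
$(f(t_j)-f(t_i))/(t_j-t_i)$, where the quotient means $f'(t_i)$ if $t_i=t_j$.
It is smooth on the closed simplex.

\begin{definition}
Let $X$ be the complement of $\{a=b=-w\}$ in
$(S^2)^3=\{(a,b,w)\}$. It contains the disjoint closed submanifolds
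\[
Z_1=\{a=-w\},\qquad Z_3=\{b=-w\}.
\]
The differentials of $a+w$ and $b+w$, respectively, identify their normal
planes with $w^\perp$, which we orient by $\det(w,\cdot,\cdot)$. A continuous
map $G\colon\Delta^3\to X$ is \emph{admissible} if
$G(\partial_0\cup\partial_2)$ misses $Z_1$ and $G(\partial_1\cup\partial_3)$
misses $Z_3$. We set $\coll_i=G^{-1}(Z_i)$.
\end{definition}

The \emph{direction map} of a knot is $G_f=(u_{12},u_{23},u_{13})$. It lands
in $X$, because $u_{12}=u_{23}$ implies $u_{13}=u_{12}$. It is admissible,
because
\begin{equation}\label{E:faces}
a,w\in H\text{ on }\partial_0,\qquad b=w\text{ on }\partial_1,\qquad
a=w\text{ on }\partial_2,\qquad b,w\in H\text{ on }\partial_3 .
\end{equation}
A triple of distinct parameters lies in $G_f^{-1}(Z_i)$ exactly when $x_i$ is
between the other two points.

\subsection{An intersection number}

For admissible $G$, define $\widehat G\colon\Delta^4\to X\times X$ by
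\[
\widehat G(t_1,t_2,t_3,t_4)=\bigl(G(t_1,t_3,t_4),\,G(t_2,t_3,t_4)\bigr).
\]
Then $\widehat G(\partial\Delta^4)$ misses $Z_1\times Z_3$. Indeed, if $t_1=0$
or $t_3=t_4$, the first entry is not in $Z_1$. If $t_2=t_3$ or $t_4=1$, the
second is not in $Z_3$. If $t_1=t_2$, the entries are equal, while $Z_1$ and
$Z_3$ are disjoint.

\begin{definition}
Let $\mu(G)$ be the intersection number of $\widehat G$ with $Z_1\times Z_3$,
that is, the pullback of its Thom class to
$H^4(\Delta^4,\partial\Delta^4)=\Z$. For a knot, set $\nu_2(f)=\mu(G_f)$.
\end{definition}

Thus $\mu$ is constant along homotopies of admissible maps, and $\nu_2$ is an
isotopy invariant. We now compute the intersection number in two ways.

\subsection{Collinear triples}

Call an admissible map $G$ \emph{transverse} if it is smooth and is transverse
to $Z_1$ and $Z_3$ on every open face of $\Delta^3$, including the interior.
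Each $\coll_i$ is then a compact $1$-manifold. Orient it so that its tangent
followed by its normal plane is positive. The discs
$\partial_1\cup\partial_3$ and $\partial_0\cup\partial_2$ have disjoint
interiors, which contain the ends of $\coll_1$ and $\coll_3$ respectively.
Close each curve by arcs in the interior of its disc to obtain
$\overline{\coll_i}$. Two choices differ by a cycle which bounds in that open
disc, so they give the same linking number. This linking number is the
invariant of \cite{BCSS}.

\begin{proposition}\label{P:link}
If $G$ is transverse, then
$\mu(G)=\lk(\overline{\coll_1},\overline{\coll_3})$.
\end{proposition}

\begin{proof}
Intersect with $Z_3$ first. This cuts out the surface
$\Sigma=\{t\in\Delta^4:(t_2,t_3,t_4)\in\coll_3\}$, oriented by
$\partial/\partial t_1$ followed by the tangent of $\coll_3$. So $\mu(G)$ is
the intersection number with $\coll_1$ of the map
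\[
p\colon\Sigma\to\Delta^3,\qquad p(t)=(t_1,t_3,t_4).
\]
This is the surface swept out as $\coll_3$ slides to $\partial_0$ parallel to
the first axis. It misses $\partial_1\cup\partial_3$, since $t_1\le t_2<t_3$
and $t_4<1$ on $\Sigma$. Its oriented boundary consists of $\coll_3$, where
$t_1=t_2$, and of arcs in $\partial_0\cup\partial_2$. Hence it spans a closure
$\overline{\coll_3}$ and misses the closing arcs of $\overline{\coll_1}$, so
its intersection number with $\coll_1$ is the linking number.
\end{proof}

\subsection{Collinear quadruples}

For an alternating quadrisecant $x$, let $v$ be the unit vector from $x_1$ to
$x_2$. Put $d_{ij}=|x_i-x_j|$ and $[ij]=\det(v,f'(t_i),f'(t_j))$. As in
\cite{BCSS}, let $\epsilon_x$ be the sign of
\begin{equation}\label{E:sign}
D=d_{14}d_{23}[13][24]+d_{13}d_{24}[14][23].
\end{equation}
Call $x$ \emph{transverse} if $t\mapsto(x_1,\dots,x_4)$ is transverse there to
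the manifold of collinear quadruples.

\begin{proposition}\label{P:quad}
An alternating quadrisecant is transverse if and only if $D\neq0$. If all
those of $f$ are transverse, then they are finite in number and
$\nu_2(f)=\sum_x\epsilon_x$.
\end{proposition}

\begin{proof}
The preimage of $Z_1\times Z_3$ under $\widehat{G_f}$ is a compact subset of
the interior of $\Delta^4$, with equations $u_{13}+u_{14}=0$ and
$u_{34}+u_{24}=0$. These say that $x_1$ is between $x_3$ and $x_4$, and that
$x_4$ is between $x_3$ and $x_2$. So their solutions are the alternating
quadrisecants.

At a solution, let $n_i$ be the projection of $f'(t_i)$ to $v^\perp$. Then
$du_{ij}=(n_j\,dt_j-n_i\,dt_i)/d_{ij}$. After we multiply the two equations by
$d_{13}d_{14}$ and $d_{24}d_{34}$, their Jacobian
$\R^4\to v^\perp\oplus v^\perp$ is
\[
\begin{pmatrix}
-d_{34}n_1&0&d_{14}n_3&d_{13}n_4\\
0&-d_{34}n_2&-d_{24}n_3&d_{23}n_4
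\end{pmatrix}.
\]
If $x_1$ and $x_2$ are allowed to move freely in $\R^3$, the same formulas
have rank four. Thus the equations cut out the collinear quadruples regularly,
and transversality means that this matrix is invertible. With both planes
oriented by $v$, its determinant is $-d_{34}^2D$. The normal planes of $Z_1$
and $Z_3$ are oriented by $u_{14}=v$ and $u_{24}=-v$, so the local
intersection number is the sign of $D$.
\end{proof}

\begin{remark}
Both transversality conditions hold for $f+t^2(1-t)^2q(t)$, for almost every
small polynomial $q\colon\R\to\R^3$ of degree at most three. Indeed, varying
$q$ moves any four interior points of the knot independently. At a point of
$\coll_1$, respectively $\coll_3$, the variations $(t-t_1)(t-t_3)c$ of $q$,
with $c\in\R^3$, fix $w$ and move $a$, respectively $b$, in every direction.
So the parametric transversality theorem applies, on each face.
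\end{remark}

\section{Quadrisecants, crossings, and the Conway polynomial}\label{conway}

After a small isotopy we may write $f=(\gamma,h)$, where
$\gamma\colon\I\to\R^2$ is an immersion whose only multiple points are
finitely many transverse double points. At a crossing, the strand with larger
$h$ passes over. We compute both $c_2$ and $\nu_2$ from this diagram.

\subsection{Pairs of crossings}

\begin{definition}
An \emph{interlaced pair} is a quadruple
$\tau=(\tau_1<\tau_2<\tau_3<\tau_4)$ with $\gamma(\tau_1)=\gamma(\tau_3)$ and
$\gamma(\tau_2)=\gamma(\tau_4)$. Its \emph{sign} is the product of the signs of
its two crossings. It is \emph{skew} if $\tau_1$ passes over $\tau_3$ and
$\tau_4$ passes over $\tau_2$.
\end{definition}

All we use about $c_2$ is that it vanishes on the unknot and satisfies
$c_2(K_+)-c_2(K_-)=\lk(L_0)$, where $K_\pm$ differ at one crossing and $L_0$
is its oriented smoothing \cite{Ka87}.

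\begin{lemma}[Polyak--Viro \cite{PV01}]\label{L:PV}
The signs of the skew pairs add up to $c_2(f)$.
\end{lemma}

\begin{proof}
Travel along the knot and switch each crossing which is first met as an
overpass. The result is ascending, hence unknotted. Switching the crossing
$\tau_1<\tau_3$ lowers $c_2$ by its sign times the linking number of its
smoothing. That linking number is the signed count of the places where the
rest of the knot passes over the loop $[\tau_1,\tau_3]$. At this stage the
part before $\tau_1$ passes only under the loop, and no crossing of the loop
with the part after $\tau_3$ has been switched. So we are counting the
crossings $\tau_2<\tau_4$ which complete a skew pair of the original diagram.
\end{proof}

\subsection{Knots near a paraboloid}

For $\lambda\ge0$ put
\[
f_\lambda=(\gamma,\ |\gamma|^2+\lambda h).
\]
For $\lambda>0$ this is a knot with the same diagram as $f$, and linear
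interpolation of the last coordinate is an isotopy between them. The immersed
curve $f_0$ lies on the paraboloid $P=\{\phi=0\}$, where $\phi(y,z)=z-|y|^2$
for $(y,z)\in\R^2\times\R$. On any line, $\phi$ is a non-zero polynomial of
degree at most two. So a line meets $P$ at most twice, and a tangent line
meets it only once.

\begin{proposition}\label{P:parab}
For small $\lambda>0$ the alternating quadrisecants of $f_\lambda$ are
transverse, and are in sign-preserving bijection with the skew pairs.
\end{proposition}

\begin{proof}
We first show that, as $\lambda\to0$, alternating quadrisecants accumulate
only at interlaced pairs. Take a sequence of them with $\lambda\to0$. By
compactness we may assume that the parameters converge to
$\tau_1\le\dots\le\tau_4$ and the lines to a line $L$. Near any given
parameter, some coordinate of $\gamma$ is strictly monotone. Since $x_1$ and
$x_4$ both lie between $x_2$ and $x_3$, it follows that $\tau_1<\tau_3$ and
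$\tau_2<\tau_4$.

Suppose that some $\tau_i=\tau_{i+1}$. Then $L$ is tangent to $f_0$, and so to
$P$, and all four points $f_0(\tau_j)$ coincide. There are no triple points,
so $\tau_1=\tau_2<\tau_3=\tau_4$. But then $L$ is tangent to both branches at
a crossing, which is impossible. The $\tau_i$ are therefore distinct. They map
to at most two points of $L\cap P$, so they form two crossings. The order
$x_3,x_1,x_4,x_2$ pairs $\tau_3$ with $\tau_1$ and $\tau_4$ with $\tau_2$, as
claimed.

Now fix an interlaced pair $\tau$, with double points $A=f_0(\tau_1)$ and
$B=f_0(\tau_2)$, and let $v$ be the unit vector from $A$ to $B$. On the line
$AB$ the function $\phi$ is a concave quadratic vanishing at $A$ and $B$, so
$d\phi_A(v)>0>d\phi_B(v)$. Since $d\phi$ kills $f_0'$, a row operation gives,
at $(\lambda,t)=(0,\tau)$,
\begin{equation}\label{E:cross}
[13]=d\phi_A(v)\det\bigl(\gamma'(\tau_1),\gamma'(\tau_3)\bigr),\qquad
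[24]=-d\phi_B(v)\det\bigl(\gamma'(\tau_4),\gamma'(\tau_2)\bigr).
\end{equation}
In particular both are non-zero.

For $(\lambda,t)$ near $(0,\tau)$, the points $x_i=f_\lambda(t_i)$ are
collinear exactly when $x_1-x_3$ and $x_2-x_4$ project to zero in $v^\perp$
along $x_4-x_3$. At $(0,\tau)$ both vectors vanish, so the differential in $t$
of these equations is $(n_1dt_1-n_3dt_3,\ n_2dt_2-n_4dt_4)$. It is invertible
by \eqref{E:cross}. The implicit function theorem gives a neighborhood of
$\tau$ containing exactly one collinear quadruple for each small $\lambda>0$,
and this quadruple tends to $\tau$.

Along its line, directed roughly from $A$ to $B$, the function $\phi$
increases near $A$ and decreases near $B$. Also $\phi(x_i)=\lambda h(t_i)$. So
the points come in the order $x_3,x_1,x_4,x_2$ exactly when
$h(\tau_3)<h(\tau_1)$ and $h(\tau_4)>h(\tau_2)$, that is, when $\tau$ is skew.
In that case each determinant in \eqref{E:cross} lists the overpass first, so
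$[13]$ and $[24]$ have the signs of the two crossings. Finally $d_{13}$ and
$d_{24}$ tend to zero, so \eqref{E:sign} tends to $|A-B|^2[13][24]$. Hence the
quadrisecant is transverse and has the sign of $\tau$.
\end{proof}

\begin{corollary}\label{C:c2}
For every knot, $\nu_2(f)=c_2(f)$.
\end{corollary}

\begin{proof}
We have $\nu_2(f)=\nu_2(f_\lambda)$. By Propositions~\ref{P:quad}
and~\ref{P:parab} this is the signed number of skew pairs, which is $c_2(f)$
by Lemma~\ref{L:PV}.
\end{proof}

Together with Propositions~\ref{P:link} and~\ref{P:quad}, this proves
Theorem~\ref{T:main}.

\subsection{Examples}

Write $O$ for an overpass and $U$ for an underpass. The trefoil
$O_1U_2O_3U_1O_2U_3$ has one skew pair, made of crossings $1$ and $2$, whose
signs agree. The figure-eight knot $O_1U_2O_3U_4O_2U_1O_4U_3$ has one, made of
crossings $1$ and $4$, whose signs differ. Near the paraboloid each of these
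knots has a single alternating quadrisecant, of sign $+1$ and $-1$
respectively.

\section{The first three mapping space models}\label{models}

We now prove Theorem~\ref{T:models}. The point is that, up to homotopy, the
third model consists of direction maps and tangent vectors subject to
conditions like \eqref{E:faces}.

\subsection{The models and the invariant $\mu_2$}

Knots in $\Emb(\I,\I^3)$ have fixed ends $y_0,y_1$ on opposite faces of the
cube, with unit tangent $e$ there. Consider tuples of distinct points
$x_0=y_0,x_1,\dots,x_n,x_{n+1}=y_1$ of $\I^3$, recorded together with the unit
vectors $u_{ij}$ from $x_i$ to $x_j$ for $i<j$. Let $\C_n$ be the product of
the closure of this set with $(S^2)^n=\{(v_1,\dots,v_n)\}$, and put
$v_0=v_{n+1}=e$. For $0\le i\le n$, the doubling map
$\delta^i\colon\C_{n-1}\to\C_n$ repeats the $i$th point with all its data, and
takes $v_i$ as the direction between the two copies.

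\begin{definition}
Let $AM_n$ be the space of maps $\Delta^n\to\C_n$ which send each $\partial_i$
into $\im\delta^i$. The map $\ev_nf\in AM_n$ records the points $f(t_i)$, the
directions $u_{ij}$ and the unit tangents $v_i$.
\end{definition}

This is the simplicial form of the model, in which the computations of
\cite{BCSS} also take place. It is weakly equivalent to the form defined on
the associahedron, compatibly with evaluation \cite[\S5]{Si09}. We use three
general facts.

\begin{enumerate}
\item[(a)] The inclusion into $\C_n$ of the tuples with $x_1,\dots,x_n$
distinct and interior is a homotopy equivalence. The $\delta^i$ are the
cofaces of a cosimplicial space, so for $S\subsetneq\{0,\dots,n\}$ iterated
doubling identifies $\C_{n-|S|}$ with $\bigcap_{i\in S}\im\delta^i$
\cite{Si04}, \cite[\S4]{Si09}.
\item[(b)] Given subspaces $Y_0,\dots,Y_n$ of $Y$, put
$Y_S=\bigcap_{i\in S}Y_i$ and $Y_\emptyset=Y$. The space of maps
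$\Delta^n\to Y$ sending each $\partial_i$ into $Y_i$ is the homotopy limit of
the $Y_S$, $S\subsetneq\{0,\dots,n\}$. So a map of such systems which is a
weak equivalence on every $Y_S$ induces a weak equivalence of mapping spaces
\cite[Ch.~XI]{BK72}.
\item[(c)] The kernel of $\pi_3(S^2\vee S^2)\to\pi_3(S^2\times S^2)$ is
infinite cyclic, generated by the Whitehead product of the two inclusions
\cite{Hi55}.
\end{enumerate}

The sets in (a) are compact and semialgebraic, hence compatibly triangulable.
So $AM_n$, like $\Omega^3F$, has the homotopy type of a CW complex
\cite{Mi59}, and it suffices to find weak equivalences.

For $g\in AM_3$ let $G_g=(u_{12},u_{23},u_{13})\circ g$. It satisfies
\eqref{E:faces} with the closed hemisphere $\overline H$ in place of $H$,
since points may now lie on the boundary of the cube. To return to $H$ we use
the homeomorphisms
\[
\theta_s(u)=\frac{u+se}{|u+se|},\qquad 0\le s\le\tfrac12,
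\]
of $S^2$, applied to each coordinate. They fix $e$, and for $s>0$ they carry
$\overline H$ into $H$. The implication
$u_{12}=u_{23}\Rightarrow u_{13}=u_{12}$ holds throughout $\C_3$, because for
distinct points $u_{13}$ is the direction of a convex combination of $u_{12}$
and $u_{23}$. As $\theta_s$ is injective, it preserves this implication. Hence
$\theta_sG_g$ lands in $X$, and it is admissible for $s>0$. Put
$\theta=\theta_{1/2}$.

\begin{definition}
Define $\mu_2\colon\pi_0(AM_3)\to\Z$ by $\mu_2(g)=\mu(\theta G_g)$.
\end{definition}

Whenever $G_g$ is itself admissible, the homotopy $\theta_sG_g$ gives
$\mu_2(g)=\mu(G_g)$. So $\mu_2$ is the linking number of \cite{BCSS}, by
Proposition~\ref{P:link}, and $\mu_2(\ev_3f)=c_2(f)$, by Corollary~\ref{C:c2}.

\subsection{Homotopy types}

In $(S^2)^6=\{(a,b,w,v_1,v_2,v_3)\}$ consider
\begin{align*}
Y_0&=\{a,w\in H,\ v_1=e\}, & Y_1&=\{b=w,\ v_1=v_2=a\},\\
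Y_3&=\{b,w\in H,\ v_3=e\}, & Y_2&=\{a=w,\ v_2=v_3=b\}.
\end{align*}
All four lie in $Y=X\times(S^2)^3$. Let $K$ be the space of maps
$\Delta^3\to(S^2)^6$ sending each $\partial_i$ into $Y_i$, and let
$N\subset K$ consist of those with image in $Y$. The first three components of
an element of $N$ form an admissible map, so $\mu$ is defined on $\pi_0(N)$.

\begin{lemma}\label{L:N}
Composition with $\Theta=\theta\circ(u_{12},u_{23},u_{13},v_1,v_2,v_3)$ is a
weak equivalence $AM_3\to N$.
\end{lemma}

\begin{proof}
The map $\Theta\colon\C_3\to Y$ sends $\im\delta^i$ into $Y_i$. By (a) and (b)
we must check that each $\C_{3-|S|}\to Y_S$ is an equivalence. For non-empty
$S$, the space $Y_S$ is a product of copies of $H$ and $S^2$, with the
following coordinates on the spheres.
\[
\begin{array}{c|c|c|c|c|c|c}
\{0\}&\{1\},\{2\}&\{3\}&\{0,1\}&\{2,3\}&\text{other pairs}&\text{triples}\\
\hline
b,v_2,v_3&w,v_1,v_3&a,v_1,v_2&v_3&v_1&v_2&\text{none}
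\end{array}
\]
Up to $\theta$, these are the tangent vectors of the $3-|S|$ free points and,
if there are two such points, the direction between them. By (a) they give an
equivalence from $\C_{3-|S|}$ to the product of spheres.

For $S=\emptyset$ we deform $\theta$ to the identity. It remains to see that
$(u_{12},u_{23},u_{13})$ is an equivalence from triples of distinct points of
$\R^3$, modulo translation and scaling, to $X$. Both are bundles over the
sphere of $w$, by rotational symmetry. Over $w=e$ the map is
\[
\R^3\setminus\{0,e\}\to S^2\times S^2\setminus\{(-e,-e)\},\qquad
x\mapsto\Bigl(\frac{x}{|x|},\frac{e-x}{|e-x|}\Bigr).
\]
Both spaces deformation retract to $S^2\vee S^2$, and small spheres about $0$
and $e$ map with bidegrees $(\pm1,0)$ and $(0,\pm1)$. The map is therefore a
homology isomorphism of simply connected spaces, and so an equivalence.
\end{proof}

\begin{lemma}\label{L:K}
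The space $K$ is contractible.
\end{lemma}

\begin{proof}
Slide $S^2$ along meridians toward $e$ until $H$ has collapsed to $e$. Applied
to all six components, this deforms $K$ into the subspace defined by the
following prescribed values. It suffices to contract that subspace.
\[
\begin{array}{c|cccccc}
 &w&a&b&v_1&v_2&v_3\\ \hline
\partial_0&e&e& &e& & \\
\partial_1& & &w&a&a& \\
\partial_2& &w& & &b&b\\
\partial_3&e& &e& & &e
\end{array}
\]
Each component is prescribed on two facets in terms of the components to its
left, and the conditions to its left make the two prescriptions agree on the
common edge. The simplex strongly deformation retracts onto any union of two
facets. Precomposing the last component with such a deformation shows that
forgetting it is a homotopy equivalence. Doing this six times leaves a point.
\end{proof}

The same arguments settle the first two models. For $n=2$, facts (a) and (b)
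let us replace $\C_2$ by $(S^2)^3$, through
$(w,v_1,v_2)=\theta\circ(u_{12},v_1,v_2)$. The conditions on the three edges
become $\{w\in H,\,v_1=e\}$, $\{v_1=v_2=w\}$ and $\{w\in H,\,v_2=e\}$. After
collapsing $H$, each of $w,v_1,v_2$ in turn is prescribed on two edges, so
$AM_2$ is contractible. The space $AM_1$ consists of paths with fixed ends in
$\C_1\simeq S^2$, so it is equivalent to $\Omega S^2$.

Embed $S^2\vee S^2$ in $Y$ as the set where $w=v_1=v_2=v_3=e$ and at least one
of $a,b$ equals $e$. Its base point lies in every $Y_i$. Regarding three-fold
loops as maps on $\Delta^3$, we get $\Omega^3(S^2\vee S^2)\subset N$.

\begin{proposition}\label{P:loop}
The composite $\Omega^3F\to\Omega^3(S^2\vee S^2)\subset N$ is a weak
equivalence.
\end{proposition}

\begin{proof}
Restriction to $\partial\Delta^3$ fibers both $N$ and $K$ over the same space,
that of maps on $\partial\Delta^3$ sending each $\partial_i$ into $Y_i$. The
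fibers over the constant map are $\Omega^3Y$ and $\Omega^3(S^2)^6$. So the
homotopy fiber of $\Omega^3Y\to\Omega^3(S^2)^6$ maps by a weak equivalence to
that of $N\to K$, and then, by Lemma~\ref{L:K}, to $N$. Next, $Y$ and
$(S^2)^6$ are bundles over the space of $(w,v_1,v_2,v_3)$, with fibers
$S^2\times S^2\setminus\{(-e,-e)\}\simeq S^2\vee S^2$ and $S^2\times S^2$.
Hence $F$ maps by a weak equivalence to the homotopy fiber of
$Y\to(S^2)^6$.
\end{proof}

\subsection{$\mu_2$ is a bijection}

\begin{proof}[End of the proof of Theorem~\ref{T:models}]
Lemma~\ref{L:N} and Proposition~\ref{P:loop} give $AM_3\simeq\Omega^3F$. Since
$\pi_4(S^2\vee S^2)\to\pi_4(S^2\times S^2)$ is onto, they identify
$\pi_0(AM_3)\cong\pi_3(F)$ with the infinite cyclic group in (c). By
Proposition~\ref{P:link}, $\mu_2$ sends a class $S^3\to S^2\vee S^2$ in this
group to the linking number of the preimages of $(-e,e)$ and $(e,-e)$. This is
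additive, because the preimages for two summands lie in disjoint balls. For
the Whitehead product, the preimages are the cores of the two solid tori in
$S^3=\partial(D^2\times D^2)$. They form a Hopf link, so the generator goes to
$\pm1$.
\end{proof}

\end{document}
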